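\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\reg}{\mathrm{reg}}
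\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Principal bundles on Kleinian singularities]{Connected components of moduli spaces of principal bundles on Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an almost simple, simply connected complex group $G$ and a finite subgroup $\Gamma$ of $\SL(2)$, we consider the framed moduli space of $\Gamma$-equivariant principal $G$-bundles on $\Pp^2$, that is, of $G$-instantons on $\C^2/\Gamma$. We prove that its connected components are distinguished by the instanton number and the isotropy representation at the origin. There are no exceptions if $\Gamma$ has type $\A$, $\D$ or $\E_6$, and at most finitely many for each $G$ if $\Gamma$ has type $\E_7$ or $\E_8$. Exceptions do occur: when $G$ and $\Gamma$ both have type $\E_8$, the regular nilpotent orbit of $G$ appears as an extra component.
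\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}

Fix an almost simple, simply connected complex algebraic group $G$, with Lie algebra $\fg$ and dual Coxeter number $h^\vee$. For a reductive subgroup $\Gamma\subseteq\SL(2)$, let $\Bun_G(\Aa^2/\Gamma)$ be the moduli space of $\Gamma$-equivariant principal $G$-bundles on $\Pp^2$ with a $\Gamma$-invariant trivialization along $\ell_\infty=\Pp^2\smallsetminus\Aa^2$. Such a bundle $\cF$ has two discrete invariants. One is the instanton number $n$, defined by $c_2(\ad\cF)=2h^\vee n$. The other is the conjugacy class of the homomorphism $\tau:\Gamma\to G$ giving the action on the fibre at the origin $o\in\Aa^2$. Thus
\[
\Bun_G(\Aa^2/\Gamma)=\coprod_{\tau,n}\Bun_G^{\tau,n}(\Aa^2/\Gamma).
\]
The question we address is whether the nonempty terms are connected.

This is known in the following cases.
\begin{itemize}
\item For $\Gamma=\{1\}$, it is proved in~\cite{bfg}; the case $G=\SL(2)$ goes back to~\cite{barth}.
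\item For $\Gamma=\SL(2)$, the terms are nilpotent orbits~\cite{kron}.
\item For $\Gamma=\Gg_m$, they are open subsets of Schubert cells in the affine Grassmannian~\cite[Theorem 5.2]{bf}.
\item For $G=\SL(r)$ and any $\Gamma$, they are open subsets of quiver varieties~\cite{nak}, which are smooth and connected~\cite{cb}.
\end{itemize}
For finite cyclic $\Gamma$, connectedness was conjectured by Braverman and Finkelberg~\cite[Section 4]{bf}, whose slices in the double affine Grassmannian are built from these spaces. Henderson~\cite{hen} raised the same question for the normalizer $N$ of $\Gg_m$, and proposed extending the results of~\cite{bf} to binary dihedral groups. For nonabelian finite $\Gamma$ and exceptional $G$, neither a quiver description nor an affine Grassmannian description is available.

We treat all finite $\Gamma$ and all $G$ by one method. The answer turns out to depend on the ADE type of $\Gamma$.

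\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\Gamma\subset\SL(2)$ be finite. The variety $\Bun_G^{\tau,n}(\Aa^2/\Gamma)$ is connected or empty in each of the following cases:
\begin{enumerate}
\item $\Gamma$ has type $\A$, $\D$ or $\E_6$;
\item $\Gamma$ has type $\E_7$ and $\tau$ is trivial;
\item $\Gamma$ and $\tau$ are arbitrary, and $4h^\vee n>252^2\dim G\,(\dim G+1)$.
\end{enumerate}
Moreover, in type $\E_7$, for all $\tau$ and $n$, at most one connected component contains a point with finite stabilizer in $G$.
\end{thm}

Henderson identified $\Bun_G(\Aa^2/N)$ with the fixed-point set of an involution $\iota$ of an open subset $\Gr_0$ of the affine Grassmannian. It has strata $(\Gr_0)^{\iota,\xi}$ indexed by conjugacy classes $\xi$ of homomorphisms $N\to G$. His connectedness question is a limiting case of type $\D$.

\begin{cor}\label{cor:N}
Every nonempty stratum $(\Gr_0)^{\iota,\xi}$ is connected.
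\end{cor}

To prove Theorem~\ref{thm:main} we restrict bundles to the curves $u^2=c\,\mathrm{Hess}(u)$, where $u$ is Klein's ground form for $\Gamma$. These curves become rational after dividing by $\Gamma$. We show that the bundles whose restriction to a general such curve is rigid form an irreducible variety, and then determine when every component contains one. This division of the problem follows the work of Hirschowitz--Laszlo~\cite{hl} and Walter~\cite{walter} on prioritary sheaves. Part (3) is an equivariant analogue, for principal bundles, of the asymptotic irreducibility theorems of Gieseker--Li~\cite{gl} and O'Grady~\cite{og}.

\subsection{The regular nilpotent orbit}

The McKay correspondence suggests taking $G$ and $\Gamma$ of the same type. Let $\cO_\reg\subset\fg$ be the regular nilpotent orbit.

\begin{thm}\label{thm:exotic}
Suppose that $G$ is simply laced of rank $r$, and that $\Gamma$ has the same type as $G$. Put $n=r|\Gamma|/2$.
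\begin{enumerate}
\item For some $\tau$ with values in the centre of $G$, the variety $\Bun_G^{\tau,n}(\Aa^2/\Gamma)$ has a connected component that is $G$-equivariantly isomorphic to $\cO_\reg$.
\item In type $\E_8$, where $\tau$ is trivial and $n=480$, this variety is disconnected.
\end{enumerate}
\end{thm}

So the moduli space of $\E_8$-instantons of charge $480/120=4$ on the $\E_8$ singularity, with trivial holonomy at the origin and at infinity, is disconnected. Since the binary icosahedral group is the only nonsolvable finite subgroup of $\SL(2)$, we obtain:

\begin{cor}
For trivial $\tau$, the nonempty varieties $\Bun_G^{\tau,n}(\Aa^2/\Gamma)$ are connected for all $G$ and $n$ if and only if $\Gamma$ is solvable.
\end{cor}

The bundle behind Theorem~\ref{thm:exotic} is a version of the tautological bundle on a singular del Pezzo surface, due to Friedman and Morgan~\cite{fm}; see also~\cite{cl,gsb}. The new points are that its framings fill out a whole component, and that in type $\E_8$ there is another component with the same invariants. A different role for the nilpotent cone of type $\Gamma$ in instanton moduli was suggested in~\cite{tach}.

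\begin{rmk}
We do not list all the exceptions in type $\E_8$, and we do not know whether there are any in type $\E_7$; Proposition~\ref{prop:e7} restricts them further. We also do not determine for which $(\tau,n)$ the moduli space is nonempty.
\end{rmk}

\subsection{Structure of the paper}

Section~\ref{sect:rec} collects background on moduli of bundles and on Klein's forms. Section~\ref{sect:bal} introduces the pencil of curves and proves the irreducibility result, Theorem~\ref{thm:bal}. We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:N} in Section~\ref{sect:ob}. Section~\ref{sect:exotic}, which uses only \S\ref{ss:moduli}, proves Theorem~\ref{thm:exotic}.

\section{Recollections}\label{sect:rec}

From now on $\Gamma$ is finite and $M=\Bun_G^{\tau,n}(\Aa^2/\Gamma)$. Fix a maximal torus $T$ in a Borel subgroup of $G$. Let $\Lambda\supset\Lambda^+$ be the coweights and dominant coweights, and $\theta$ the highest root. We write $X^*(\cdot)$ for character groups.

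\subsection{Moduli spaces}\label{ss:moduli}

The space $\Bun_G^n(\Aa^2)$ of framed bundles is a smooth quasi-affine variety with a universal bundle, and its tangent space at $\cF$ is $H^1(\Pp^2,\ad\cF(-1))$; see~\cite{bfg}. It has a $G$-invariant symplectic form $\Omega$, which $\GL(2)$ scales by a nonzero power of the determinant. This is the holomorphic symplectic form of the instanton moduli space~\cite{don84}, defined by Serre duality, the Killing form and $dx\wedge dy$.

The variety $M$ is open and closed in the $\Gamma$-fixed locus. So it is smooth, symplectic and quasi-affine, and its connected components are irreducible. A bundle $\cF\in M$ is trivial on a general line, so $H^0(\ad\cF(k))=0$ for $k<0$. Restriction to $\ell_\infty$ gives an exact sequence
\begin{equation}\label{eqn:tangent}
0\to H^0(\Pp^2,\ad\cF)\to\fg\to T_\cF M\to H^1(\Pp^2,\ad\cF)^\Gamma\to0,
\end{equation}
in which the middle map is the infinitesimal $G$-action.

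We use the following standard facts.
\begin{itemize}
\item Triviality of a $G$-bundle on $\Pp^1$ is an open condition. A family of bundles on the blow-up of a smooth surface at a point descends to the surface if its members are trivial on the exceptional curve.
\item An equivariant bundle descends to the quotient by $\Gamma$ wherever the stabilizers act trivially on its fibres.
\item If $Y$ is a projective $\Gamma$-scheme of dimension one, the stack $\Bun_G^\Gamma(Y)$ of equivariant bundles is smooth, with tangent spaces $H^1(Y,\ad)^\Gamma$. If $Y'\subseteq Y$ is a $\Gamma$-stable closed subscheme with the same support, the restriction $\Bun_G^\Gamma(Y)\to\Bun_G^\Gamma(Y')$ is smooth and surjective with connected fibres.
\item Torsors under a connected linear group over the function field of a complex curve are trivial~\cite{st}.
\item Families of bundles can be glued along the punctured formal neighbourhood of a divisor~\cite{bl}.
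\end{itemize}

\subsection{Bundles on a weighted projective line}\label{ss:wpl}

Let $\cP_m$ be the stack $\Pp(1,m)$, a projective line with one point having stabilizer $\mu_m$. Every $G$-bundle on $\cP_m$ is isomorphic, for a unique $\nu\in\Lambda^+$, to the bundle $\cO(\nu)$ induced from $\cO(1)$ by $\nu$; see~\cite{mt}. Its isotropy representation is $\nu|_{\mu_m}$. Conjugacy classes of homomorphisms $\mu_m\to G$ correspond to orbits of $W\ltimes m\Lambda$ on $\Lambda$, where $W$ is the Weyl group. Each orbit has a unique representative $\lambda\in\Lambda^+$ with $\langle\theta,\lambda\rangle\le m$; see~\cite[Section 3]{bf}.

Fix such a $\lambda$, and let $\cB$ be the smooth stack of $G$-bundles on $\cP_m$ with this isotropy type. For dominant $\nu$, the codimension of the point $\cO(\nu)\in\cB$ is
\[
h^1(\ad\cO(\nu))=\#\{(\alpha,j)\,|\,\alpha\text{ a positive root},\ j\geq1,\ \langle\alpha,\nu\rangle>jm\}.
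\]
This is the number of walls strictly separating $\nu/m$ from the fundamental alcove. So $\cO(\lambda)$ is an open dense point, and it is the only point with $h^1=0$. If $\langle\theta,\lambda\rangle<m$, there is exactly one point of codimension one, namely $\cO(s_0\lambda)$, where $s_0$ is the affine simple reflection. We denote its closure by $\Theta$. If $\langle\theta,\lambda\rangle=m$, there is no such point, and we put $\Theta=\emptyset$.

The automorphism group $H$ of $\cO(\lambda)$ is the semidirect product of a unipotent group and the Levi subgroup $L=Z_G(\lambda)$. Let $K=Z_G(\lambda(\mu_m))$, a connected reductive group. The stabilizer $\mu_m$ determines a reduction to $K$ of the fibre at the stacky point. So each $\chi\in X^*(K)$ that is trivial on $\lambda(\mu_m)$ defines a line bundle $\cL_\chi$ on $\cB$. Let $\cD$ be the line bundle $\det R\Gamma(\cP_m,\ad)$ on $\cB$.

\begin{lem}\label{lem:pic}
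The bundles $\cD$ and $\cL_\chi$ span $\Pic(\cB)\otimes\Q$. The map $\Pic(\cB)\to X^*(H)$ given by restriction to the open point has finite cokernel.
\end{lem}

\begin{proof}
Let $\epsilon$ be $1$ if $\Theta\neq\emptyset$ and $0$ otherwise. The kernel of the restriction map is generated by $\cO(\Theta)$. The walls of the alcove containing $\lambda/m$ give simple roots for $K$, and those other than the affine wall give simple roots for $L$. Hence
\[
\rk\Pic(\cB)\le\epsilon+\rk X^*(H)=1+\rk X^*(K).
\]
For $\eta\in\Lambda$, the torus $T$ acts on $\cO(\lambda+m\eta)$. It acts on the fibre of $\cL_\chi$ by $\chi|_T$, independently of $\eta$. The Euler characteristic of $\cO(k)$ on $\cP_m$ is $\lfloor k/m\rfloor+1$, so $T$ acts on the fibre of $\cD$ by a constant character plus $\sum_\alpha\langle\alpha,\eta\rangle\alpha$, the sum being over all roots. This depends on $\eta$. So our line bundles span a space of dimension $1+\rk X^*(K)$, and both claims follow.
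\end{proof}

\subsection{Klein's forms}\label{ss:klein}

Suppose that $\Gamma$ is not cyclic. We recall some facts from~\cite{klein}. In type $\D$, let $u=xy$, in the usual coordinates. In types $\E_6,\E_7,\E_8$, let $u$ be the binary form with simple zeros at the vertices of the tetrahedron, octahedron or icosahedron. Put $d=\deg u$, and let $v$ be the Hessian of $u$, of degree $2d-4$.

Both forms are semi-invariant, and $u^2/v$ is invariant. In type $\D$, $v$ is a nonzero constant. In type $\E$, it has simple zeros at the face centres; the corresponding lines in $\Aa^2$ form one orbit, with stabilizers of order $6$. The lines whose stabilizer is larger than $\{\pm1\}$ form three orbits. On one of these orbits neither $u$ nor $v$ vanishes, and its stabilizers have order $4$.

The forms of degree at most $2d-3$ that transform by the same character as $v$ are spanned by those in the last row below.
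\begin{equation}\label{eqn:table}
\begin{array}{c|cccc}
\text{type}&\D&\E_6&\E_7&\E_8\\\hline
d&2&4&6&12\\
\text{forms}&v&v&1,\,v&1,\,u,\,v
\end{array}
\end{equation}
In type $\E_7$, no form of degree less than $6$ has the same character as $u$.

\section{Balanced bundles}\label{sect:bal}

\subsection{An invariant pencil}\label{ss:pencil}

If $\Gamma$ is cyclic, take it to be diagonal and put $f=xy$. Otherwise put $f=u^2/v$. The points of indeterminacy of $f$ lie in $\{o\}\cup\ell_\infty$. Let $\pi:S\to\Pp^2$ be a sequence of blow-ups over these points, equivariant for $\Gamma$ and for scalar multiplication, such that $f$ becomes a morphism $S\to\Pp^1$. We use the same letter for a bundle on $\Pp^2$ and its pull-back to $S$; pull-back does not change cohomology.

Scalar multiplication permutes the fibres $F_c=f^{-1}(c)$, $c\in\C^\times$, transitively. So they are all smooth, and $F_c$ is the normalization of the closure of the plane curve $xy=c$ or $u^2=cv$. It need not be connected.

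\begin{lem}\label{lem:pencil}
For $c\in\C^\times$ we have $F_c/\Gamma\cong\Pp^1$. In types $\A$ and $\D$, no point of $F_c$ lies over $o$. In type $\E$, the points of $F_c$ over $o$ form one orbit with stabilizer $\mu_6$, and $f$ has a section $\Sigma\subseteq\pi^{-1}(o)$ fixed pointwise by such a stabilizer.
\end{lem}

\begin{proof}
In type $\A$, $F_c$ is a conic missing $o$. In the other types, a line through $o$ on which $uv\ne0$ meets $u^2=cv$ in four points other than $o$, permuted simply transitively by the scalars $\mu_4$. So projection from $o$ makes $F_c/\Gamma$ a double cover of $\Pp^1/\Gamma$, unramified outside three points. It is ramified at the point given by the orbit with stabilizer of order $4$ on which $uv\neq0$. It is therefore connected with exactly two branch points, so it is rational.

In type $\E$, the curve $u^2=cv$ has one smooth branch at $o$ tangent to each line of $v=0$. Fixing the line and varying $c$, the corresponding point of $F_c$ sweeps out a smooth exceptional curve $\Sigma$ of degree one over $\Pp^1$.
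\end{proof}

Put $m=6$ in type $\E$ and $m=1$ otherwise. By Tsen's theorem and the triviality of vector bundles on $\C^\times$, we have $f^{-1}(\C^\times)/\Gamma\cong\Pp^1\times\C^\times$. In type $\E$ we may assume that $\Sigma$ becomes a constant section; near it, the quotient stack is the $m$th root stack. Thus equivariant bundles on $f^{-1}(\C^\times)$ with trivial isotropy at the points over $\ell_\infty$ are the same as bundles on $\cP_m\times\C^\times$. This equivalence commutes with base change and takes invariant cohomology to cohomology.

Define $\lambda,\cB,\Theta,H,L,K$ as in \S\ref{ss:wpl}, using $\tau|_{\mu_m}$. Then $\cB$ is open in $\Bun_G^\Gamma(F_c)$, and each $\cF\in M$ defines a morphism
\[
\varphi_\cF:\C^\times\to\cB,\qquad c\mapsto\cF|_{F_c}.
\]
We call $\cF$ \emph{balanced} if $\varphi_\cF(c)\cong\cO(\lambda)$ for some $c$. Equivalently, the sheaf
\[
\cR_\cF=(R^1f_*\ad\cF)^\Gamma
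\]
on $\Pp^1$ is torsion. Balanced bundles form an open subset $M^\bal$ of $M$. The aim of this section is to prove:

\begin{thm}\label{thm:bal}
For every finite $\Gamma$, at most one connected component of $M$ contains a balanced bundle.
\end{thm}

\subsection{Restriction to thickened fibres}

For an effective divisor $\Delta$ on $\Pp^1$, put $S_\Delta=f^{-1}(\Delta)$.

\begin{lem}\label{lem:smooth}
The restriction morphism $M^\bal\to\Bun_G^\Gamma(S_\Delta)$ is smooth.
\end{lem}

\begin{proof}
Source and target are smooth. By~\eqref{eqn:tangent}, the cokernel of the differential embeds in $H^2(S,\ad\cF(-S_\Delta))^\Gamma=H^1(\Pp^1,\cR_\cF(-\Delta))$. This vanishes because $\cR_\cF$ is torsion.
\end{proof}

\begin{lem}\label{lem:curve}
The image of $M$ lies in one connected component of $\Bun_G^\Gamma(S_\Delta)$.
\end{lem}

\begin{proof}
Let $Y\subset\Pp^2$ be the reduced curve $\pi(S_\Delta)$, and let $\cF,\cF'\in M$. It suffices to put $\cF|_Y$ and $\cF'|_Y$ in a connected family of equivariant bundles, since we can pull this family back to $(S_\Delta)_\red$.

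Away from $o$ both bundles descend to $Y/\Gamma$, and there they are trivial at the generic points. Let $Q\subset Y/\Gamma$ consist of the singular points, together with the image of $o$ if $o\in Y$. Over $q\in Q$ the two bundles have conjugate isotropy representations, so they are equivariantly isomorphic over the completion at $q$. In terms of the generic trivializations, these isomorphisms form a nonempty open subset of $G(k_q)$, where $k_q$ is the total ring of fractions of the completed local ring of $Y/\Gamma$ at $q$.

Since $G$ is a rational variety, it satisfies weak approximation. So there is an equivariant rational isomorphism $\cF|_Y\to\cF'|_Y$ that is regular over $Q$. The two bundles therefore differ by regluing, at finitely many smooth points of $Y/\Gamma$ outside $Q$, by elements of $G(\C((t)))$. As $G$ is simply connected, each such element is a product of elements $\exp(\xi)$ of root subgroups. Replacing every $\xi$ by $s\xi$, $s\in\Aa^1$, gives the required family.
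\end{proof}

For $c\in\Pp^1$ with local parameter $t$, the \emph{germ} of $\cF$ at $c$ is its restriction to $S\times_{\Pp^1}\operatorname{Spec}\C[[t]]$, as an equivariant bundle.

\begin{lem}\label{lem:germ}
Let $\cF,\cF'\in M$, and suppose that $t^a$ kills the stalk of $\cR_\cF$ at $c$. If $\cF$ and $\cF'$ are equivariantly isomorphic on $S_{kc}$ for some $k>2a$, then their germs at $c$ are isomorphic.
\end{lem}

\begin{proof}
Take an isomorphism modulo $t^k$ and reduce it modulo $t^{k-a}$. Since $2(k-a)\geq k+1$, the obstruction to lifting the result to an isomorphism modulo $t^{k+1}$ lies in
\[
H^1(t^{k-a}\ad\cF/t^{k+1}\ad\cF)^\Gamma\cong\cR_{\cF,c}/t^{a+1}\cR_{\cF,c}.
\]
Its image in $\cR_{\cF,c}/t^a\cR_{\cF,c}$ is zero, because a lift modulo $t^k$ exists. These two quotients are equal, so the obstruction vanishes. Iterating gives a $t$-adically convergent sequence of isomorphisms. Its limit is algebraic by Grothendieck's existence theorem.
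\end{proof}

If $\cF$ is balanced, the length of $\cR_\cF$ is at most $\dim H^1(\ad\cF)^\Gamma\le\dim M$. So $k=2\dim M+1$ is always large enough in Lemma~\ref{lem:germ}.

\subsection{A relative degree}

Suppose that $\cF,\cF'\in M$, and that we are given isomorphisms between their germs at $0$ and at $\infty$. For $\cL\in\Pic(\cB)$, these isomorphisms trivialize $\varphi_{\cF'}^*\cL\otimes\varphi_\cF^*\cL^{-1}$ on the punctured discs at $0$ and $\infty$. This extends it to a line bundle on $\Pp^1$, whose degree we denote by $\delta(\cL)$.

\begin{lem}\label{lem:degree}
We have $\delta(\cL)=0$ for all $\cL$.
\end{lem}

\begin{proof}
As $\delta$ is additive, Lemma~\ref{lem:pic} reduces us to $\cD$ and $\cL_\chi$.

For $\cD$, the extended line bundle is the ratio of the determinants of $(Rf_*\ad\cF')^\Gamma$ and $(Rf_*\ad\cF)^\Gamma$. These complexes have the same rank. So $\delta(\cD)$ is the difference between the Euler characteristics of $H^*(\Pp^2,\ad\cF')^\Gamma$ and $H^*(\Pp^2,\ad\cF)^\Gamma$. The trace of the identity on $\sum(-1)^iH^i(\ad\cF)$ depends only on $n$. Every other element of $\Gamma$ has its fixed points in $\{o\}\cup\ell_\infty$, so by the holomorphic Lefschetz formula its trace depends only on $\tau$. Hence $\delta(\cD)=0$.

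If $m=1$, then $K=G$ has no nontrivial characters. If $m=6$, then $\varphi_\cF^*\cL_\chi$ extends over $\Sigma\cong\Pp^1$ as the line bundle associated to the $K$-reduction of $\cF|_\Sigma$. This extension is functorial in the germs, and it is trivial because $\pi$ contracts $\Sigma$. The same holds for $\cF'$, so $\delta(\cL_\chi)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bal}}

Let $Z$ and $Z'$ be connected components of $M^\bal$. We must show that they lie in the same component of $M$. Call $c\in\C^\times$ a \emph{jumping point} of $\cF$ if $\varphi_\cF(c)\not\cong\cO(\lambda)$.

\smallskip
\emph{Step 1: general bundles have simple jumping points.}
By Lemma~\ref{lem:smooth}, the morphism $Z\times\C^\times\to\cB$ is smooth. The preimage of the points of codimension at least two therefore does not dominate $Z$. The preimage of the point of codimension one, if there is such a point, is a smooth divisor, and it is finite \'etale over a dense open subset of $Z$. Replace $Z$ by a dense open subset. We may then assume that every $\cF\in Z$ has the same number $j$ of jumping points, that $\varphi_\cF$ takes the value $\cO(s_0\lambda)$ at each of them, and that the divisor $\varphi_\cF^*\Theta$ is reduced. Do the same for $Z'$, obtaining $j'$.

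\smallskip
\emph{Step 2: $j=j'$.}
Put $k=2\dim M+1$ and $\Delta_0=k\cdot0+k\cdot\infty$. By Lemmas~\ref{lem:smooth} and~\ref{lem:curve}, the images of $Z$ and $Z'$ are nonempty open subsets of one connected component $\cY_0$ of $\Bun_G^\Gamma(S_{\Delta_0})$. This component is smooth, hence irreducible, so the images meet. By Lemma~\ref{lem:germ}, some $\cF\in Z$ and $\cF'\in Z'$ have isomorphic germs at $0$ and $\infty$. The canonical section of $\cO(\Theta)$ shows that $\delta(\cO(\Theta))=j'-j$. This is zero by Lemma~\ref{lem:degree}.

\smallskip
\emph{Step 3: matching all the germs.}
Let $C$ be the variety of ordered $j$-tuples of distinct points of $\C^\times$. By Lemma~\ref{lem:smooth}, the evaluation map $Z\times C\to\cB^j\times C$ is smooth, hence open. So the tuples that occur as the jumping points of a bundle in $Z$ form a nonempty open subset of $C$. The same holds for $Z'$. Choose $(c_1,\dots,c_j)$ in both subsets, and put $\Delta=\Delta_0+k\sum c_i$.

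Let $\cY\subset\Bun_G^\Gamma(S_\Delta)$ be the locally closed substack of bundles whose restriction to $S_{\Delta_0}$ lies in $\cY_0$, and whose restriction to each $F_{c_i}$ is $\cO(s_0\lambda)$. It is irreducible, because restriction from $S_{kc_i}$ to $F_{c_i}$ is smooth with connected fibres. The images of $Z$ and $Z'$ are open and both meet $\cY$, so they have a common point in $\cY$.

We obtain $\cF\in Z$ and $\cF'\in Z'$ that have jumping points $c_1,\dots,c_j$ and are isomorphic on $S_\Delta$. By Lemma~\ref{lem:germ}, there is an isomorphism $\phi_c$ between their germs at \emph{every} $c\in\Pp^1$. For $c$ outside $\Delta$, we apply that lemma with $a=0$ and $k=1$.

\smallskip
\emph{Step 4: the gluing data.}
Since $H$ is connected, there is a dense open $U\subseteq\C^\times$ over which $\cF$ and $\cF'$ have isomorphisms $\psi$ and $\psi'$ with the constant family $\cO(\lambda)$. For each of the finitely many $c\in\Pp^1\smallsetminus U$, put
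\[
h_c=\psi'\phi_c\psi^{-1}\in H(\C((t))).
\]
The bundle $\cF$ is glued from the constant family over $U$ and its own germs by means of $\psi$. The bundle $\cF'$ is glued from the same pieces by means of $h_c\psi$.

Define $d_c\in\Hom(X^*(H),\Z)$ by $d_c(\chi)=\ord\chi(h_c)$. If $\cL\in\Pic(\cB)$ restricts to $\chi$, then $\delta(\cL)=\pm\sum_cd_c(\chi)$. By Lemmas~\ref{lem:pic} and~\ref{lem:degree}, we have $\sum_cd_c=0$.

Write $L=[L,L]\rtimes T'$ with $T'$ a subtorus of $T$, so that $X^*(H)=X^*(T')$. Divisors of degree zero on $\Pp^1$ are principal. So, after multiplying $\psi'$ by an element of $T'(U)$, we may assume that every $d_c$ is zero. The group $[L,L]$ is simply connected because $G$ is, so $[L,L](\C((t)))$ is generated by root subgroups. Hence $h_c$ is a product of unipotent elements $\exp(\xi)$ and an element $t_0\exp(\eta)$, where $t_0\in T'$ and $\eta\in t\operatorname{Lie}(T')[[t]]$.

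\smallskip
\emph{Step 5: a connecting family.}
In these products, let each $t_0$ vary over $T'$, and replace all $\xi$ and $\eta$ by $s\xi$ and $s\eta$ with $s\in\Aa^1$. Gluing gives a family of equivariant bundles on $S$, parametrized by an irreducible variety $V$, which contains both $\cF$ and $\cF'$.

Let $V^\circ\subseteq V$ be the open subset where the bundle is trivial on every curve in $\pi^{-1}(\{o\}\cup\ell_\infty)$. It is irreducible and contains our two points. Over $V^\circ$ the family descends to $\Pp^2$. The instanton number is constant on $V^\circ$. So are the conjugacy classes of the homomorphisms $\Gamma\to G$ describing the action at $o$ and on the trivial bundle over $\ell_\infty$, since $\Gamma$ is finite. The latter homomorphism is therefore trivial. So the invariant framings form a $G$-torsor over $V^\circ$. This is an irreducible variety mapping to $M$, and its image contains $\cF$ and $\cF'$. \qed

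\section{Existence of balanced bundles}\label{sect:ob}

\subsection{The obstruction space}

For $\cF\in M$, put
\[
\Ob(\cF)=H^0(S,\ad\cF\otimes\omega_S(F_1))^\Gamma.
\]

\begin{lem}\label{lem:ob}
If $\Ob(\cF)=0$, the component of $M$ containing $\cF$ contains a balanced bundle.
\end{lem}

\begin{proof}
By Serre duality, $H^2(S,\ad\cF(-F_1))^\Gamma=0$. So restriction to $F_1$ is a morphism $M\to\cB$ that is smooth at $\cF$. The image of the component contains a nonempty open subset of $\cB$, and hence the dense point $\cO(\lambda)$.
\end{proof}

\begin{prop}\label{prop:ob}
Let $\cF\in M$, and suppose that $\Ob(\cF)\neq0$. Then one of the following holds:
\begin{enumerate}
\item $\Gamma$ has type $\E_7$, and $\ad\cF$ has a nonzero section on $\Pp^2$ vanishing to order at least $7$ at $o$;
\item $\Gamma$ has type $\E_8$, and $H^0(\Pp^2,\ad\cF(12))\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
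In type $\A$, the space $\Ob(\cF)$ embeds in $H^0(\Pp^2,\ad\cF\otimes\omega_{\Pp^2}(2))=0$. In the other types, a nonzero element of $\Ob(\cF)$ has the form
\[
\sigma=s\,\frac{dx\wedge dy}{u^2-v}.
\]
Here $s$ is a section of $\ad\cF$ on $\Aa^2\smallsetminus\{o\}$, hence on $\Aa^2$, with the same character as $v$. Let $k\geq0$ be its order of pole along $\ell_\infty$. Then $\sigma$ vanishes to order $2d-3-k$ along $\ell_\infty$, so $k\le2d-3$. By means of the framing, the leading term of $s$ is a nonzero $\fg$-valued binary form of degree $k$, with the same character as $v$. So $k$ is the degree of a form listed in~\eqref{eqn:table}.

Suppose that $k=2d-4$. The leading term is then $\xi v$ with $0\ne\xi\in\fg$. Let $p\in\ell_\infty$ be a zero of $u$, so that $v(p)\neq0$. In suitable analytic coordinates $(w,z)$ at $p$, with $\ell_\infty=\{z=0\}$, we have
\[
\sigma=s_1\,\frac{z\,dw\wedge dz}{w^2-z^4},
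\]
where $s_1$ is a holomorphic section of $\ad\cF$ with $s_1(p)\neq0$. The substitution $w=z^2w_1$, a chart of two successive blow-ups, gives
\[
\sigma=s_1\,\frac{dw_1\wedge dz}{z(w_1^2-1)}.
\]
This has a pole along the exceptional curve $z=0$, on which $f=w_1^2$ is not constant. But on $S$, and on any blow-up of $S$, the poles of $\sigma$ lie in $f^{-1}(1)$. So $k\neq2d-4$.

This excludes types $\D$ and $\E_6$. It leaves $k\le12$ in type $\E_8$, and $k=0$ in type $\E_7$. In the last case, $\sigma$ vanishes to order $\ord_o(s)+1-8$ along the exceptional curve of the first blow-up at $o$. This curve is not contained in $F_1$, so $\ord_o(s)\geq7$.
\end{proof}

In type $\E_7$, the stabilizer of a line in $u=0$ is $\mu_8$. Let $\lambda'\in\Lambda^+$, with $\langle\theta,\lambda'\rangle\le8$, represent the restriction of $\tau$ to this group. If $\tau$ is trivial, then $\lambda'=0$.

\begin{prop}\label{prop:e7}
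If $\Gamma$ has type $\E_7$ and $\langle\theta,\lambda'\rangle\le6$, then $M$ is connected or empty.
\end{prop}

\begin{proof}
Let $S'$ be the blow-up of $\Pp^2$ at $o$. Let $Y\subset S'$ be the strict transform of $u=0$, a disjoint union of six lines permuted transitively by $\Gamma$. An element of $H^0(S',\ad\cF\otimes\omega_{S'}(Y))^\Gamma$ has the form $s\,dx\wedge dy/u$. If $s\neq0$, its leading term has degree at most $3$ and the same character as $u$, which is impossible. So $M\to\Bun_G^\Gamma(Y)$ is smooth.

Equivariant bundles on $Y$ with trivial isotropy at infinity are bundles on $\cP_8$. By \S\ref{ss:wpl}, every component of $M$ contains a bundle $\cF$ that restricts to $\cO(\lambda')$ there. On each line of $Y$, the summands of $\ad\cF$ then have degree at most $6$. A nonzero section of $\ad\cF$ is nowhere zero on $\ell_\infty$, so it is nonzero on these lines, and it cannot vanish to order $7$ at $o$. Hence $\Ob(\cF)=0$. Now apply Lemma~\ref{lem:ob} and Theorem~\ref{thm:bal}.
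\end{proof}

\subsection{Large instanton number}

The next result plays the part of Donaldson's generic smoothness theorem~\cite{don90}.

\begin{prop}\label{prop:bound}
Let $Z$ be a component of $M$, and suppose that $H^0(\ad\cF(k))\neq0$ for all $\cF\in Z$. Then
\[
4h^\vee n\le(k+2|\Gamma|)^2\dim G\,(\dim G+1).
\]
\end{prop}

\begin{proof}
We first note that $[[\xi,\fg],\fg]$ spans $\fg$ for every nonzero $\xi\in\fg$. The set where this fails is closed and $G$-stable in $\Pp(\fg)$, so it is enough to consider a highest root vector $\xi$. Grade $\fg$ by the coroot $\theta^\vee$. Then $[\xi,\fg]=\C\theta^\vee\oplus\fg_{>0}$. The orthogonal complement of $[[\xi,\fg],\fg]$ is the centralizer of this space. It is zero because $\fg_0$ acts faithfully on $\fg_{>0}$.

Choose $\cF\in Z$ at which $h^0(\ad\cF(i))$ is minimal for each $0\le i\le k+|\Gamma|$. For these $i$, every section $s$ of $\ad\cF(i)$ extends over a neighbourhood of $\cF$ in $Z$. By~\eqref{eqn:tangent}, this implies
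\begin{equation}\label{eqn:cup}
[s,\kappa]=0\ \text{ in }H^1(\ad\cF(i)),\quad\text{for all }\kappa\in H^1(\ad\cF)^\Gamma.
\end{equation}
For $p\in\Aa^2$, let $V_i(p)\subseteq\ad\cF|_p$ be the space of values of such sections.

The lines on which $\cF$ is nontrivial lie in a curve in the dual plane. So for all but finitely many $p\in\Aa^2\smallsetminus\{o\}$, there is a line $\ell\ni p$ on which $\cF$ is trivial and which contains no other point of the free orbit $\Gamma p$. Let $l$ be its equation. Then $P=\prod_\gamma\gamma l$ is invariant, and defines a curve $Y$ of degree $|\Gamma|$ whose only component through $p$ is $\ell$.

Given $\xi\in\ad\cF|_p$, extend it to a section of $\ad\cF(1)|_\ell$, multiply by $P/l$, and sum the $\Gamma$-translates. This gives an invariant section $\tilde\xi$ of $\ad\cF(|\Gamma|)|_Y$ whose value at $p$ is a nonzero multiple of $\xi$. Its coboundary is a class $\kappa\in H^1(\ad\cF)^\Gamma$. The coboundary of $[s,\tilde\xi]$ is $[s,\kappa]$, which vanishes by~\eqref{eqn:cup}. So $[s,\tilde\xi]$ extends to $\Pp^2$, and we have proved that
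\[
[V_i(p),\ad\cF|_p]\subseteq V_{i+|\Gamma|}(p)\qquad(0\le i\le k+|\Gamma|).
\]

Dividing a nonzero section of $\ad\cF(k)$ by the equation of its divisorial zeros, we obtain a section of $\ad\cF(k')$, with $0\le k'\le k$, having only finitely many zeros. So $V_k(p)\neq0$ for all but finitely many $p\in\Aa^2$. Apply the last inclusion twice, and put $j=k+2|\Gamma|$. By the first paragraph, $\cV=\ad\cF(j)$ is generated by global sections at all but finitely many points of $\Aa^2$. It is also nef on $\ell_\infty$, so it is nef on every curve.

The tautological line bundle on $\Pp(\cV)$ therefore has nonnegative top self-intersection, which says that $c_2(\cV)\le c_1(\cV)^2$. With $R=\dim G$, this reads $2h^\vee n+\binom R2j^2\le R^2j^2$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:N}}

By Theorem~\ref{thm:bal} and Lemma~\ref{lem:ob}, at most one component of $M$ contains a bundle with $\Ob(\cF)=0$.

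In case (1), every bundle has this property, by Proposition~\ref{prop:ob}. Case (2) is contained in Proposition~\ref{prop:e7}. In case (3) we may assume that $\Gamma$ has type $\E_7$ or $\E_8$, so that $12+2|\Gamma|\le252$. By Proposition~\ref{prop:bound}, every component contains a bundle with $H^0(\ad\cF(12))=0$. Such a bundle has $\Ob(\cF)=0$ by Proposition~\ref{prop:ob}. Finally, a point with finite stabilizer has $H^0(\ad\cF)=0$ by~\eqref{eqn:tangent}, and hence $\Ob(\cF)=0$ in type $\E_7$. This proves Theorem~\ref{thm:main}.

By~\cite{hen}, $(\Gr_0)^{\iota,\xi}$ is isomorphic to the open and closed subset of $\Bun_G(\Aa^2/N)$ with isotropy type $\xi$. This subset lies in one component of $\Bun_G(\Aa^2/\Gg_m)$, so it has a single instanton number $n$. The action of $\Gg_m$ on $\Bun_G^n(\Aa^2)$ has only finitely many different stabilizers. So for large $k$, the subgroup $\mu_{2k}$ has the same fixed points as $\Gg_m$. The binary dihedral group $\Gamma$ generated by $\mu_{2k}$ and $[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}]$ then has the same fixed points as $N$. Hence our subset is open and closed in $\Bun_G^{\xi|_\Gamma,n}(\Aa^2/\Gamma)$, which is connected. \qed

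\section{The case where $G$ and $\Gamma$ have the same type}\label{sect:exotic}

In this section $G$ is simply laced of rank $r$, and $\Gamma$ has the same type. Let $\bar G\supset\bar B\supset\bar T$ be the adjoint group with its Borel subgroup and maximal torus. Let $\fb\supset\fn$ be the Borel subalgebra and its nilradical, and $\alpha_1,\dots,\alpha_r$ the simple roots.

\subsection{A bundle on the minimal resolution}

Let $X$ be the minimal resolution of $\Pp^2/\Gamma$, a rational surface. The curves $E_1,\dots,E_r$ over the origin satisfy $E_i\cdot E_j=-\langle\alpha_i,\alpha_j^\vee\rangle$, and $dx\wedge dy$ trivializes $\omega_X$ near them. We identify an element $\beta=\sum b_i\alpha_i$ of the root lattice with the divisor $\sum b_iE_i$.

A function or $2$-form on $X$ with poles only along the $E_i$ pulls back to a regular one on $\Pp^2\smallsetminus\{o\}$. Hence $H^2(\cO(\beta))=0$ for all $\beta$, while $H^0(\cO(\beta))$ is $\C$ if $\beta\geq0$ and $0$ otherwise. By Riemann--Roch, for a positive root $\beta$ we have
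\begin{equation}\label{eqn:roots}
H^*(X,\cO(-\beta))=0,\qquad h^0(\cO(\beta))=h^1(\cO(\beta))=1.
\end{equation}
The dual of $H^1(\cO(\beta))$ is $H^1(\omega_X(-\beta))=H^0(\omega_X|_\beta)$, which is spanned by $dx\wedge dy$. This identifies $H^1(\cO(\beta))$ with $\C$, compatibly with the inclusions $\cO(\beta)\subseteq\cO(\beta')$ for positive roots $\beta\le\beta'$.

The assignment $\beta\mapsto\cO(\beta)$ is a $\bar T$-bundle on $X$. Lift it to a $\bar B$-bundle whose extension class in each $H^1(\cO(\alpha_i))$ is $1$. This can be done one step at a time along the height filtration of $\fn$, because all $H^2(\cO(\beta))$ vanish. Let $\cE$ be the induced $\bar G$-bundle; compare~\cite{fm,cl,gsb}.

\begin{lem}\label{lem:taut}
The bundle $\cE$ is trivial on each $E_i$ and on each curve lying over $\ell_\infty/\Gamma$. Moreover $h^0(\ad\cE)=r$, $h^1(\ad\cE)=0$ and $c_2(\ad\cE)=rh^\vee$.
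\end{lem}

\begin{proof}
The curves over $\ell_\infty/\Gamma$ are smooth and rational, and the $\bar T$-bundle is trivial on them. So the $\bar B$-bundle is trivial on them too.

On $E_i$, the $\bar T$-bundle is $\cO(-\alpha_i^\vee)$. The restriction $H^1(X,\cO(E_i))\to H^1(E_i,\cO(-2))$ is an isomorphism. So the bundle on $E_i$ for the Levi quotient of the $i$th minimal parabolic is induced from the nonsplit extension of $\cO(1)$ by $\cO(-1)$, which is trivial. Since $H^1(\Pp^1,\cO)=0$, the bundle for the parabolic itself is trivial.

By~\eqref{eqn:roots}, the vector bundle associated to $\fg/\fb$ has no cohomology. For the bundle associated to $\fb$, consider the spectral sequence of the height filtration. On its first page, the terms of total degree $0$ form a copy of $\fb$, and those of total degree $1$ form a copy of $\fn$. By our choice of extension classes, the first differential is, up to sign, the bracket with the sum of the simple root vectors. This map $\fb\to\fn$ is surjective, with kernel of dimension $r$. That gives $h^0$ and $h^1$.

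Finally, $c_2(\ad\cE)=-\sum_{\beta>0}\beta\cdot\beta$ is the number of roots, which is $rh^\vee$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exotic}}

Resolve the rational map $\Pp^2\dashrightarrow X$ by equivariant blow-ups over $\{o\}\cup\ell_\infty$, and pull back $\cE$. By Lemma~\ref{lem:taut}, the result descends to an equivariant $\bar G$-bundle on $\Pp^2$ that is equivariantly trivial on $\ell_\infty$ and at $o$. Choose a framing.

For a finite abelian group $A$, we have $H^1(\Pp^2,A)=0$, and $H^2(\Pp^2,A)$ injects into $H^2(\ell_\infty,A)$. So a framed $\bar G$-bundle lifts to a framed $G$-bundle, uniquely up to isomorphism. We obtain a point $\cF\in\Bun_G^{\tau,n}(\Aa^2/\Gamma)$ with $\tau$ central. Its instanton number satisfies $2h^\vee n=|\Gamma|\,rh^\vee$, as required.

Quotient singularities are rational, so $H^i(\Pp^2,\ad\cF)^\Gamma=H^i(X,\ad\cE)$. By~\eqref{eqn:tangent} and Lemma~\ref{lem:taut}, the orbit $G\cdot\cF$ has dimension $\dim G-r$, and it is open in the component $Z$ containing $\cF$.

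As $G$ is semisimple, its symplectic action on $Z$ has a unique equivariant moment map $\mu:Z\to\fg$. It is given by $(\mu,[\xi,\eta])=\Omega(\xi_Z,\eta_Z)$. The restriction of $\mu$ to an open orbit is a covering of an adjoint orbit, here of dimension $\dim G-r$. The scalars in $\GL(2)$ preserve $Z$ and its open orbit, and they rescale $\mu$ nontrivially. So this adjoint orbit is nilpotent, and it must be $\cO_\reg$. The centre of $G$ acts trivially on $Z$, and the centralizer in $\bar G$ of a regular nilpotent element is connected. Hence $\mu$ maps $G\cdot\cF$ isomorphically onto $\cO_\reg$.

The nilpotent cone $\cN$ is normal, and its smooth locus is $\cO_\reg$; see~\cite{kos}. So the composite of the injections
\[
\C[\cN]\xrightarrow{\ \mu^*\ }\C[Z]\longrightarrow\C[\cO_\reg]
\]
is bijective, and $\mu^*$ is an isomorphism. Since $Z$ is quasi-affine, $\mu:Z\to\cN$ is an open immersion. Since $Z$ is smooth, its image is $\cO_\reg$. Thus $Z=G\cdot\cF\cong\cO_\reg$, which proves (1).

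The highest root gives a subbundle $\cO(\theta)\subset\ad\cE$, whose canonical section vanishes along every $E_i$. So $\ad\cF$ has a nonzero section vanishing at $o$. This section is nowhere zero on $\ell_\infty$. It follows that \emph{no bundle in $Z$ is trivial on any line through $o$}.

Now take type $\E_8$. The centre of $G$ is trivial, so $\tau$ is trivial, and $n=480$. Let $Q\subset\Aa^2\smallsetminus\{o\}$ be a union of four $\Gamma$-orbits, with ideal sheaf $I_Q$. Since $H^1(\cO_{\Pp^2})=H^2(\cO_{\Pp^2})=0$, the space $\Ext^1(I_Q,\cO)$ is a direct sum of lines indexed by $Q$, and $\Gamma$ permutes them freely. Choose an invariant class with all components nonzero. By Serre's construction, it defines an extension
\[
0\to\cO\to\cV\to I_Q\to0
\]
in which $\cV$ is an equivariant $\SL(2)$-bundle with $c_2=|Q|=480$. This bundle is trivial on every line missing $Q$, and it is equivariantly trivial on $\ell_\infty$ and at $o$.

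A root subgroup $\SL(2)\subset G$ has Dynkin index one. So $\cV$ induces a point of $\Bun_G^{\tau,480}(\Aa^2/\Gamma)$ that is trivial on a general line through $o$. This point does not lie in $Z$, which proves (2). \qed

\begin{thebibliography}{99}

\bibitem{barth}
W.~Barth, \emph{Moduli of vector bundles on the projective plane}, Invent.\ Math.\ \textbf{42} (1977), 63--91.

\bibitem{bl}
A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C.~R.\ Acad.\ Sci.\ Paris S\'er.~I Math.\ \textbf{320} (1995), 335--340.

\bibitem{bf}
A.~Braverman and M.~Finkelberg, \emph{Pursuing the double affine Grassmannian, I: Transversal slices via instantons on $A_k$-singularities}, Duke Math.\ J.\ \textbf{152} (2010), 175--206.

\bibitem{bfg}
A.~Braverman, M.~Finkelberg and D.~Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, in \emph{The unity of mathematics}, Progr.\ Math.\ \textbf{244}, Birkh\"auser, 2006, 17--135.

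\bibitem{cl}
Y.~Chen and N.~C.~Leung, \emph{ADE bundles over surfaces with ADE singularities}, Int.\ Math.\ Res.\ Not.\ \textbf{2014}, 4049--4084.

\bibitem{cb}
W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math.\ \textbf{126} (2001), 257--293.

\bibitem{don84}
S.~K.~Donaldson, \emph{Instantons and geometric invariant theory}, Comm.\ Math.\ Phys.\ \textbf{93} (1984), 453--460.

\bibitem{don90}
S.~K.~Donaldson, \emph{Polynomial invariants for smooth four-manifolds}, Topology \textbf{29} (1990), 257--315.

\bibitem{fm}
R.~Friedman and J.~W.~Morgan, \emph{Exceptional groups and del Pezzo surfaces}, in \emph{Symposium in Honor of C.~H.~Clemens}, Contemp.\ Math.\ \textbf{312}, Amer.\ Math.\ Soc., 2002, 101--116.

\bibitem{gl}
D.~Gieseker and J.~Li, \emph{Irreducibility of moduli of rank-$2$ vector bundles on algebraic surfaces}, J.\ Differential Geom.\ \textbf{40} (1994), 23--104.

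\bibitem{gsb}
I.~Grojnowski and N.~I.~Shepherd-Barron, \emph{Del Pezzo surfaces as Springer fibres for exceptional groups}, Proc.\ London Math.\ Soc.\ \textbf{122} (2021), 1--41.

\bibitem{hen}
A.~Henderson, \emph{Involutions on the affine Grassmannian and moduli spaces of principal bundles}, arXiv preprint, December 2015.

\bibitem{hl}
A.~Hirschowitz and Y.~Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math.\ Ann.\ \textbf{297} (1993), 85--102.

\bibitem{klein}
F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, Leipzig, 1884.

\bibitem{kos}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer.\ J.\ Math.\ \textbf{85} (1963), 327--404.

\bibitem{kron}
P.~B.~Kronheimer, \emph{Instantons and the geometry of the nilpotent variety}, J.\ Differential Geom.\ \textbf{32} (1990), 473--490.

\bibitem{mt}
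J.~Martens and M.~Thaddeus, \emph{Variations on a theme of Grothendieck}, Compos.\ Math.\ \textbf{152} (2016), 62--98.

\bibitem{nak}
H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math.\ J.\ \textbf{76} (1994), 365--416.

\bibitem{og}
K.~G.~O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent.\ Math.\ \textbf{123} (1996), 141--207.

\bibitem{st}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.\ \textbf{25} (1965), 49--80.

\bibitem{tach}
Y.~Tachikawa, \emph{Moduli spaces of $SO(8)$ instantons on smooth ALE spaces as Higgs branches of 4d $\mathcal{N}=2$ supersymmetric theories}, arXiv:1402.4200.

\bibitem{walter}
C.~Walter, \emph{Irreducibility of moduli spaces of semi-stable sheaves on birationally ruled surfaces}, in \emph{Algebraic geometry (Catania, 1993/Barcelona, 1994)}, Lecture Notes in Pure and Appl.\ Math.\ \textbf{200}, Dekker, 1998, 201--211.

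\end{thebibliography}
\end{document}
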